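\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}{Question}

\title{Approximate PSD factorizations from a few columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Basu, Dinitz and Li that a
matrix of fixed PSD rank $r$ can be approximately factored in polynomial time.
The algorithm guesses the factors of $r^2$ columns from a grid, fits each row to
these columns, and then fits each column to the rows. Its analysis rests on one
application of Cramer's rule, and its running time is polynomial in the inverse
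of the error as well as in the dimensions of the matrix. With more guesses, it
also handles matrices that are only close to having small PSD rank, which
answers a question of the same authors.
\end{abstract}

\section{Introduction}

Factoring a matrix through a convex cone is a basic problem in optimization,
communication complexity and data analysis. For the cone $\Sym^r_+$ of real
$r\times r$ positive semidefinite (PSD) matrices, the task is the following.
\begin{quote}
Given a nonnegative matrix $M\in\R^{n\times m}$, find $A_1,\ldots,A_n$ and
$B_1,\ldots,B_m$ in $\Sym^r_+$ with $M_{ij}=\tr(A_iB_j)$ for all $i,j$.
\end{quote}
Reading each factor as a vector of length $r^2$, we can write this as $M=UV$,
where the $A_i$ are the rows of $U$ and the $B_j$ are the columns of $V$. This is
a \emph{PSD factorization}, and the least $r$ for which one exists is the
\emph{PSD rank} of $M$. Requiring diagonal factors gives the \emph{nonnegative
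rank}. For the slack matrix of a polytope, these ranks measure the smallest
semidefinite and linear extended formulations~\cite{GPT,Yan}; see~\cite{survey}
for a survey.

Arora, Ge, Kannan and Moitra~\cite{AGKM} showed that matrices of constant
nonnegative rank can be factored in polynomial time. Building on their method,
Basu, Dinitz and Li~\cite{BDL} gave a polynomial time algorithm for
\emph{approximate} factorizations of matrices of constant PSD rank. As for the
exact problem, Gouveia, Robinson and Thomas~\cite{GRT} showed how to test in
polynomial time whether a matrix of rank $\binom{r+1}{2}$ has PSD rank $r$, for
fixed $r$, and Shitov~\cite{Shi} gave such a test for arbitrary matrices. All of
these results depend on decision procedures for the first-order theory of the
reals.

We prove the main theorem of~\cite{BDL} without such procedures, and with a
better running time. Write $\|M\|_\infty:=\max_{i,j}|M_{ij}|$.

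\begin{theorem}\label{thm:factor}
There is an algorithm which takes $r\in\N$, $\epsilon\in(0,1)$ and a nonnegative
$n\times m$ matrix $M$ of PSD rank at most $r$, and returns $U,V$, with all rows
of $U$ and all columns of $V$ in $\Sym^r_+$, such that
\[
\|M-UV\|_\infty\le\epsilon\|M\|_\infty .
\]
It runs in time $n\,m^{r^2+1}(2r/\epsilon)^{O(r^4)}$, which for fixed $r$ is
polynomial in $n$, $m$ and $1/\epsilon$.
\end{theorem}

For $\epsilon\ge1$ one can take $U=0$ and $V=0$, so the restriction on $\epsilon$
loses nothing. In~\cite{BDL}, the degree of the polynomial in $n$ and $m$ grows
with $1/\epsilon$; here it depends only on $r$. In Section~\ref{sec:noise} we use
the same algorithm to settle the last question of~\cite{BDL}, about inputs that
are close to a matrix of small PSD rank.

\subsection{Technical overview.}
The proof in~\cite{BDL} replaces $\Sym^r_+$ by a polyhedron, bounds the factors
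by the rescaling theorem of Bri\"et, Dadush and Pokutta~\cite{BDP}, enumerates
polyhedral partitions of the rows and columns, solves a polynomial system for
each, and projects back onto the cone. We need none of these steps. Instead we
consider a basis of maximum volume among the unknown column factors $B_j$, and
use it twice. Normalizing its sum to be the identity bounds \emph{all} the
factors, so they can be rounded to a small grid. And since every $B_j$ has
coefficients in $[-1,1]$ in this basis, a row factor that nearly fits the basis
columns nearly fits every column. So it is enough to guess the rounded basis.

These ingredients have been used before. The closest argument is the counting
proof of Rothvo\ss~\cite{Rot}, extended to PSD factorizations in~\cite{BDP},
which encodes a polytope by rounding a maximum volume subsystem of a bounded
factorization. Bases with coefficients in $[-1,1]$ go back to Auerbach and are
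called barycentric spanners in~\cite{AK}. Chierichetti et al.~\cite{CGKLPW} use
them to analyze the enumeration of column subsets in unconstrained low-rank
approximation. Normalizing the sum of all the factors on one side is
standard~\cite{survey,LWW}, but gives bounds that grow with the dimensions of
$M$. Enumerating a net and then fitting the remaining unknowns appears in the
approximate factorization algorithm of~\cite{AGKM}. Our contribution is to
combine these ideas so that one basis does all the work. The proofs below use
only elementary linear algebra.

\subsection{Model of computation.}
As in~\cite{BDL}, we count arithmetic operations and comparisons on real numbers.
For rational input the algorithm runs unchanged on a Turing machine; see
Section~\ref{sec:turing}.

\section{Preliminaries}

Throughout, $d:=r^2$. On $r\times r$ matrices we use the inner product
$\langle X,Y\rangle=\tr(X^TY)$ and its norm $\|\cdot\|_2$, which is
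submultiplicative. We write $X\preceq Y$ if $Y-X$ is PSD. Let
\[
K:=\{X\in\Sym^r_+:\ \tr X\le d\}.
\]
The eigenvalues of any $Y\in K$ are nonnegative, so $\|Y\|_2\le\tr Y\le d$. For a
positive integer $q$, define the \emph{grid} $\G$ and its \emph{precision}
$\delta$ by
\[
\G:=\{LL^T:\ L\in\tfrac1q\Z^{r\times r},\ \|L\|_2^2\le d\},
\qquad \delta:=2d^2/q .
\]
Then $\G\subseteq K$, since $\tr(LL^T)=\|L\|_2^2$. The entries of $L$ lie in
$[-r,r]$, so $\G$ can be listed by trying $(2rq+1)^d$ matrices $L$.

\begin{prop}\label{prop:round}
For every $X\in K$ there is $\tilde X\in\G$ such that
$|\langle X-\tilde X,Y\rangle|\le\delta$ for all $Y\in K$.
\end{prop}

\begin{proof}
Write $X=LL^T$ with $L\in\R^{r\times r}$, so that $\|L\|_2\le r$. Round each entry
of $L$ towards zero to a multiple of $1/q$. The result $\tilde L$ satisfies
$\|\tilde L\|_2\le r$ and $\|L-\tilde L\|_2\le r/q$. Hence
$\tilde X:=\tilde L\tilde L^T$ lies in $\G$, and
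\[
\|X-\tilde X\|_2=\|(L-\tilde L)L^T+\tilde L(L-\tilde L)^T\|_2\le 2d/q .
\]
Now apply the Cauchy--Schwarz inequality and $\|Y\|_2\le d$.
\end{proof}

\section{Factorizations with a good basis}

\begin{lemma}\label{lem:basis}
Suppose $M$ has PSD rank at most $r$ and $\|M\|_\infty\le1$. Then there are a
factorization $M_{ij}=\langle A_i,B_j\rangle$ and a set $J$ of at most $d$ column
indices such that:
\begin{enumerate}
\item Every $B_j$ equals $\sum_{\ell\in J}\lambda_{j\ell}B_\ell$ for some
coefficients $\lambda_{j\ell}\in[-1,1]$.
\item All the $A_i$ and $B_j$ lie in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with any factorization $M_{ij}=\langle A'_i,B'_j\rangle$ in $\Sym^r_+$. Fix
coordinates on the span of the $B'_j$, and among the bases $(B'_\ell)_{\ell\in J}$
of this span choose one whose determinant is largest in absolute value. (If the
span is $\{0\}$, take $J=\emptyset$.) Clearly $|J|\le d$. Write
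$B'_j=\sum_{\ell\in J}\lambda_{j\ell}B'_\ell$. By Cramer's rule,
$\lambda_{j\ell}$ is the determinant obtained by substituting $B'_j$ for
$B'_\ell$, divided by that of the chosen basis. So $|\lambda_{j\ell}|\le1$.

Let $S:=\sum_{\ell\in J}B'_\ell$. Since
$S-B'_j=\sum_{\ell\in J}(1-\lambda_{j\ell})B'_\ell$, we have
\[
0\preceq B'_j\preceq S\qquad\text{for all }j .
\]
In particular $B'_j$ vanishes on $\ker S$. Thus $\Pi B'_j\Pi=B'_j$, where $\Pi$ is
the orthogonal projection onto $(\ker S)^\perp$. Let $T:=S^{1/2}$ and let $T^+$ be
its pseudoinverse, so that $TT^+=T^+T=\Pi$. The PSD matrices
\[
A_i:=TA'_iT,\qquad B_j:=T^+B'_jT^+
\]
satisfy $\langle A_i,B_j\rangle=\tr(A'_i\Pi B'_j\Pi)=M_{ij}$. Property 1 holds
because $B_j$ is a fixed linear function of $B'_j$. Property 2 holds because
\[
\tr A_i=\langle A'_i,S\rangle=\sum_{\ell\in J}M_{i\ell}\le d,
\qquad
\tr B_j\le\tr(T^+ST^+)=\tr\Pi\le d. \qedhere
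\]
\end{proof}

\section{Proof of Theorem~\ref{thm:factor}}

If $M=0$, return zero factors. Otherwise we may assume $\|M\|_\infty=1$, by
dividing $M$ by its largest entry and multiplying $U$ by that number at the end.
Set $k:=d$ and $q:=\lceil 8d^3/\epsilon\rceil$. The algorithm goes through all
lists $(j_1,Z_1),\ldots,(j_k,Z_k)$ of pairs in $\{1,\ldots,m\}\times\G$, with
repetitions allowed. For each list it does the following, by searching $\G$
exhaustively.
\begin{enumerate}
\item For each row $i$, choose $X_i\in\G$ to minimize
$\max_{t}|M_{ij_t}-\langle X_i,Z_t\rangle|$.
\item For each column $j$, choose $Y_j\in\G$ to minimize
$\max_{i}|M_{ij}-\langle X_i,Y_j\rangle|$.
\end{enumerate}
Let $U$ have rows $X_i$ and let $V$ have columns $Y_j$. The output is the pair
$U,V$ with the smallest value of $\|M-UV\|_\infty$ over all lists.

All factors are PSD, since they lie in $\G$. There are $(m|\G|)^k$ lists, each
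taking $O(kdnm|\G|)$ operations, and $|\G|\le(2rq+1)^d=(2r/\epsilon)^{O(r^2)}$.
This gives the stated running time.

We must show that some list gives error at most $\epsilon$. Take $A_i$, $B_j$ and
$J$ from Lemma~\ref{lem:basis}; here $J\neq\emptyset$ because $M\ne0$. Let
$\tilde A_i,\tilde B_j\in\G$ be the roundings given by
Proposition~\ref{prop:round}. Replacing one factor at a time, we get
\begin{equation}\label{eq:round}
|\langle A_i,B_j\rangle-\langle\tilde A_i,\tilde B_j\rangle|\le2\delta
\qquad\text{for all }i,j .
\end{equation}
Consider a list consisting of the pairs $(\ell,\tilde B_\ell)$ for $\ell\in J$,
with repetitions to make its length $d$. In Step 1 the matrix $\tilde A_i$ is a
candidate for row $i$, so by~\eqref{eq:round} the chosen $X_i$ satisfies
$|\langle A_i,B_\ell\rangle-\langle X_i,\tilde B_\ell\rangle|\le2\delta$ for all
$\ell\in J$. As $X_i\in K$, replacing $\tilde B_\ell$ by $B_\ell$ costs at most
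$\delta$, and so
\[
|\langle A_i-X_i,B_\ell\rangle|\le3\delta\qquad\text{for all }\ell\in J .
\]
By property 1 of Lemma~\ref{lem:basis}, it follows that
$|\langle A_i-X_i,B_j\rangle|\le3d\delta$ for \emph{every} column $j$. Therefore,
for all $i$ and $j$,
\[
|M_{ij}-\langle X_i,\tilde B_j\rangle|
\le|\langle A_i-X_i,B_j\rangle|+|\langle X_i,B_j-\tilde B_j\rangle|
\le(3d+1)\delta\le\frac{8d^3}{q}\le\epsilon .
\]
In Step 2 the matrix $\tilde B_j$ is a candidate for column $j$, so the chosen
$Y_j$ does at least as well. Hence $\|M-UV\|_\infty\le\epsilon$. \qed

\subsection{Computing on a Turing Machine}\label{sec:turing}

Square roots and pseudoinverses occur only in the analysis. Matrices in $\G$ have
entries in $q^{-2}\Z\cap[-d,d]$, and the search only compares numbers of the form
$\bigl|M_{ij}/\|M\|_\infty-\langle X,Y\rangle\bigr|$ with $X,Y\in\G$. If $M$ and
$\epsilon$ are rational, these numbers have polynomial bit length. So the
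algorithm can be run exactly, with polynomial overhead per operation, and it
returns rational PSD factors.

\subsection{Matrices close to small PSD rank}\label{sec:noise}

Basu, Dinitz and Li~\cite[Section 5]{BDL} ask whether, for fixed $r$ and
$\epsilon$, one can reach error $O(\epsilon)\|M\|_\infty$ in polynomial time if
$M$ is only promised to be within $\epsilon\|M\|_\infty$ of a matrix of PSD rank
$r$. The next theorem gives error $4\epsilon\|M\|_\infty$.

\begin{theorem}\label{thm:noise}
Fix $r\in\N$ and $\epsilon>0$. Given a nonnegative $n\times m$ matrix $M$, one can
compute $U,V$ in time polynomial in $n$ and $m$, with all rows of $U$ and all
columns of $V$ in $\Sym^r_+$, such that
\[
\|M-UV\|_\infty\le3\|M-\overline M\|_\infty+\epsilon\|M\|_\infty
\]
for every $n\times m$ matrix $\overline M$ of PSD rank at most $r$.
\end{theorem}

\begin{proof}
We may assume $M\ne0$ and scale so that $\|M\|_\infty=1/2$. Run the search above
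with the constants $q:=\lceil24d^2/\epsilon\rceil$ and $k:=|\G|$. Let
$\tau:=\|M-\overline M\|_\infty$. We may assume $\tau\le1/2$, since otherwise the
claim for the zero matrix implies the claim for $\overline M$. Then
$\|\overline M\|_\infty\le1$, and Lemma~\ref{lem:basis} and~\eqref{eq:round},
applied to $\overline M$, give $\tilde A_i,\tilde B_j\in\G$ with
\[
|M_{ij}-\langle\tilde A_i,\tilde B_j\rangle|\le\sigma:=\tau+2\delta
\qquad\text{for all }i,j .
\]
The $\tilde B_j$ take at most $k$ values, so there is a list with
$Z_t=\tilde B_{j_t}$ in which each of these values occurs. For this list,
$\langle\tilde A_i,Z_t\rangle$ is within $\sigma$ of $M_{ij_t}$ for all $t$, and by
Step 1 so is $\langle X_i,Z_t\rangle$. Each $\tilde B_j$ is some $Z_t$, so
$|\langle\tilde A_i-X_i,\tilde B_j\rangle|\le2\sigma$ and
$|M_{ij}-\langle X_i,\tilde B_j\rangle|\le3\sigma$ for all $i,j$. Step 2 therefore
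achieves error at most $3\sigma=3\tau+6\delta\le3\tau+\epsilon/2$.
\end{proof}

\section{Open Questions}

Searching a grid does not produce exact factorizations, and it costs a power of
$1/\epsilon$. It would be interesting to find an equally elementary algorithm
whose running time, for fixed $r$, is polynomial in $n$, $m$ and
$\log(1/\epsilon)$. We also do not know whether the guarantee in
Section~\ref{sec:noise} is the best possible.

\begin{question}
Does Theorem~\ref{thm:noise} remain true with the factor $3$ replaced by $1$?
\end{question}

\end{document}
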